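\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\bf A counting proof of the Bagchi--Datta theorem\\ on homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a combinatorial manifold with the $\ZZ_2$-homology of a sphere.
Bagchi and Datta proved that $M$ is a combinatorial sphere whenever some
induced combinatorial ball of full dimension omits at most seven vertices of
$M$. The hard part is to show that $\ZZ_2$-acyclic complexes on at most seven
vertices are collapsible, and their proof of this is a long case analysis. We
replace it by a count of the ridges of odd degree. For a counterexample, coning
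from each vertex gives a lower bound on this number, and double counting gives
a smaller upper bound. No classification of complexes and no computer search is
needed.
\end{abstract}

\section{Introduction and results}

Simplicial complexes are finite and non-empty throughout. We write $V(K)$ for
the set of vertices of a complex $K$ and $|K|$ for its geometric carrier. For
$U\subseteq V(K)$, the faces of $K$ inside $U$ form the \emph{induced}
subcomplex $K[U]$. We call $K$ \emph{$\ZZ_2$-acyclic} if it has the
$\ZZ_2$-homology of a point.

A \emph{combinatorial $d$-ball} (respectively, \emph{$d$-sphere}) is a complex
whose carrier is piecewise-linearly (pl) homeomorphic to a $d$-simplex
(respectively, to the boundary of a $(d+1)$-simplex). A \emph{combinatorial
$d$-manifold} is a complex all of whose vertex links are combinatorial
$(d-1)$-spheres. Its carrier is a closed pl manifold.

A non-empty face is \emph{free} if it lies in exactly one other face. Removing
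these two faces is an \emph{elementary collapse}, and it preserves the homotopy
type. A complex is \emph{collapsible} if elementary collapses can reduce it to
one vertex. We give a short proof of the following two theorems of Bagchi and
Datta \cite{bd}. The second is the main result of their paper.

\begin{theo}\label{t1}
Every $\ZZ_2$-acyclic simplicial complex on at most seven vertices is
collapsible.
\end{theo}

\begin{theo}\label{t2}
Let $M$ be a combinatorial $d$-manifold on $n$ vertices with the
$\ZZ_2$-homology of $S^d$. If some induced subcomplex of $M$ is a combinatorial
$d$-ball on $m\geq n-7$ vertices, then $M$ is a combinatorial $d$-sphere.
\end{theo}

As in \cite{bd}, this has the following consequence.

\begin{cor}\label{t3}
Let $M$ be a combinatorial $d$-manifold which has the $\ZZ_2$-homology of $S^d$
but is not a combinatorial sphere. Then $M$ has at least $d+9$ vertices. If it
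has exactly $d+9$, then it admits no bistellar $i$-move with $i<d$.
\end{cor}

\begin{remark}
The proof of Theorem \ref{t1} in \cite{bd} first shows that a minimal
counterexample is pure of dimension $2$ or $3$. In dimension $3$ it restricts
the face numbers by a theorem of Stanley. It then lists the possible complexes
of odd-degree triangles, using the classification of $2$-dimensional weak
pseudomanifolds on at most seven vertices, and excludes twelve cases. None of
these steps occurs here. The key is Lemma \ref{l1}, which disposes of all
dimensions above $3$ and shows that a $3$-dimensional counterexample has at
least seven triangles of odd degree. Lemma \ref{l3} shows that it has at most
six.
\end{remark}

\begin{remark}
Several ingredients are taken from \cite{bd}: the attention to faces of odd
degree, the count in Lemma \ref{l2}, the pigeonhole argument in Step 2 of Lemma
\ref{l3}, and the deduction of Theorem \ref{t2} from the collapsibility of the
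complement of the ball. Step 3 of Lemma \ref{l3} adapts, by passing to
complements, the count of squared degrees behind de Caen's bound \cite{dc} for
triple systems with at most two triples on any four points.
\end{remark}

\begin{remark}
We know of no earlier proof of either theorem other than the one in \cite{bd}.
Lofano and Newman \cite{ln} determined the pairs $(n,d)$ for which there is a
contractible $d$-complex on $n$ vertices without free faces. They exclude
$d\geq n-3$ with the help of Alexander duality (Lemma \ref{l1} also gives this),
and they quote \cite{bd} for $n\leq 7$. Pave\v{s}i\'c \cite{p} showed, using
Lusternik--Schnirelmann category and the Poincar\'e conjecture, that a
$\ZZ_p$-homology $d$-sphere with a combinatorial triangulation on at most $3d$
vertices is homeomorphic to $S^d$. This allows more than $d+8$ vertices when
$d\geq 5$. It does not contain Theorem \ref{t2}, in which $n$ is not bounded in
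terms of $d$.
\end{remark}

\section{Preliminaries and definitions}

All chains, homology and cohomology have coefficients in $\ZZ_2$. The number of
$i$-faces of the complex under discussion is $f_i$, and we abbreviate
$\{a,b,c\}$ to $abc$, and so on.

Let $P$ be \emph{pure} of dimension $d\geq1$, that is, let all its maximal faces
have dimension $d$. Its $d$-faces are \emph{facets} and its $(d-1)$-faces are
\emph{ridges}. The \emph{degree} of a ridge is the number of facets containing
it, and a ridge is \emph{odd} if its degree is odd. As in \cite{ln}, $P$ is a
\emph{$d$-core} if every ridge has degree at least $2$. Since $P$ has no
$(d+1)$-faces, $H_d(P)=0$ means that $P$ has no non-zero $d$-cycle.

We regard a complex with vertices in a finite set $V$ as a subcomplex of the
full simplex on $V$. If no simplex of a chain $\gamma$ contains $v\in V$, then
$v*\gamma$ denotes the chain obtained by adding $v$ to each simplex of $\gamma$.
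In positive dimensions we have the usual cone identity
\begin{equation}\label{cone}
\partial(v*\gamma)=\gamma+v*\partial\gamma .
\end{equation}

A combinatorial $d$-manifold $M$ \emph{admits a bistellar $i$-move}, where
$0\leq i<d$, if the link of some $i$-face $\alpha$ is the boundary of a
$(d-i)$-simplex $\beta\notin M$.

The three textbook results below are used only in Section 4. In the first two,
$M$ is a combinatorial $d$-manifold and $V(M)=U\sqcup W$, with $U$ and $W$
non-empty.

\begin{prop}[Lefschetz duality; {\cite[\S 70]{m}}]\label{dual}
The space $|M|\setminus|M[U]|$ deformation retracts onto $|M[W]|$, and
$H_i(M[W])\cong H^{d-i}(M,M[U])$ for all $i$.
\end{prop}

\begin{prop}[{\cite[Chapter 3, especially 3.10 and 3.27]{rs}}]\label{reg}
Let $h\colon|M|\to[0,1]$ be affine on each simplex, with value $0$ on $U$ and
$1$ on $W$. Then $N=h^{-1}[0,\frac12]$ is a regular neighbourhood of $|M[U]|$,
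and is a pl $d$-manifold with boundary $h^{-1}(\frac12)$. If $|M[U]|$ is a
collapsible polyhedron, in particular if $M[U]$ is a collapsible complex or a
combinatorial ball, then $N$ is a pl $d$-ball.
\end{prop}

\begin{prop}[{\cite[Lemma 1.10]{rs}}]\label{glue}
A pl homeomorphism between the boundaries of two pl $d$-balls extends to a pl
homeomorphism of the balls. Consequently, two pl $d$-balls which meet exactly in
their common boundary form a pl $d$-sphere.
\end{prop}

\section{Complexes on seven vertices}

Theorem \ref{t1} will follow once we know that every $d$-core on at most seven
vertices has a non-zero $d$-cycle.

\begin{lemma}\label{l1}
Let $P$ be a $d$-core with $H_d(P)=0$, whose vertices lie in an $n$-element set
$V$. Then for each $v\in V$ there is an odd ridge $\tau$ with
$\tau\cup\{v\}\notin P$. Hence the number $s$ of odd ridges satisfies
\begin{equation}\label{lower}
s\,(n-d-3)\geq n .
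\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the sum of the facets which do not contain $v$. If every facet
$\sigma$ contained $v$, the ridges $\sigma\setminus\{v\}$ would have degree $1$.
So $\gamma\neq0$, and by (\ref{cone}), $\gamma+v*\partial\gamma$ is a non-zero
$d$-cycle of the full simplex on $V$. This cycle cannot lie in $P$. Hence some
ridge $\tau$ occurring in $\partial\gamma$ has $\tau\cup\{v\}\notin P$. All the
facets containing $\tau$ then avoid $v$, so they all occur in $\gamma$. As
$\tau$ occurs in $\partial\gamma$, their number is odd.

A ridge $\tau$ of degree $k$ has $\tau\cup\{v\}\notin P$ for exactly $n-d-k$
elements $v\in V$. Odd ridges have $k\geq3$, and (\ref{lower}) follows.
\end{proof}

\begin{lemma}\label{l2}
If $P$ is a $2$-core on at most seven vertices, then $H_2(P)\neq0$.
\end{lemma}

\begin{proof}
Suppose $H_2(P)=0$. By (\ref{lower}) with $n=7$, there are $s\geq4$ odd edges.
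Every component of $P$ has at least four vertices, so $P$ is connected, and
$f_0-f_1+f_2=1-\dim H_1(P)\leq1$. The degrees of the edges add up to $3f_2$, so
$3f_2\geq 2f_1+s$. Since $f_1\leq\binom{f_0}{2}$, we get
\[
s\leq 3f_2-2f_1\leq f_1-3(f_0-1)\leq\tfrac12(f_0-1)(f_0-6)\leq3,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l3}
If $P$ is a $3$-core on at most seven vertices, then $H_3(P)\neq0$.
\end{lemma}

\begin{proof}
Suppose $H_3(P)=0$, and fix a $7$-element set $V\supseteq V(P)$. Every triangle
of $P$ has degree $2$, $3$ or $4$. By (\ref{lower}), there are $s\geq7$
triangles of degree $3$. We show that $s\leq6$.

\medskip\noindent
\textsf{Step 1: Any two points $a,b\in V$ form an edge.}
Put $S=V\setminus\{a,b\}$. The five $4$-subsets of $S$ add up to a $3$-cycle, so
$S\setminus\{v\}\notin P$ for some $v\in S$. Lemma \ref{l1} gives a triangle
$\tau$ of degree $3$ with $\tau\cup\{v\}\notin P$. Only four points lie outside
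$\tau$, and $v$ is one of them, so $\tau\cup\{x\}\in P$ for every
$x\in V\setminus\{v\}$. Therefore $\tau$ is not contained in the non-face
$S\setminus\{v\}$. Thus $\tau$ contains $a$ or $b$, say $a$, and then
$ab\subseteq\tau\cup\{b\}\in P$.

\medskip\noindent
\textsf{Step 2: $f_2-f_3\geq15$.}
Each edge $ab$ lies in at least three triangles, because it lies in a
tetrahedron $abxy$, and $abx$ lies in a second tetrahedron $abxz$. So if a
triple $abc$ is not in $P$, each of its three edges forms a triangle with all
but at most one of the four remaining points. Some point $x$ then forms a
triangle with all three edges, and $\partial(abc)=\partial(abx+bcx+acx)$.

Hence the image of $\partial_2\colon C_2(P)\to C_1(P)$ contains the boundary of
every triple in $V$. The $15$ triples through a fixed point have linearly
independent boundaries, so $\partial_2$ has rank at least $15$. Its kernel has
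dimension at least $f_3$, since $\partial_3$ is injective. Thus
$f_2\geq f_3+15$.

\medskip\noindent
\textsf{Step 3: $s\leq6$.}
Let $k_\tau$ be the degree of a triangle $\tau\in P$. For each of the $21$
five-element sets $S\subseteq V$, let $t_S$ be the number of tetrahedra of $P$
inside $S$. Let $q$ be the number of ordered pairs of distinct tetrahedra with a
common triangle. These are exactly the pairs whose union has five elements, so
\[
\sum_\tau k_\tau=4f_3,\qquad \sum_S t_S=3f_3,\qquad
\sum_\tau k_\tau(k_\tau-1)=q=\sum_S t_S(t_S-1).
\]
Since $k_\tau\in\{2,3,4\}$ and each $t_S$ is an integer,
\begin{align*}
s&=\sum_\tau(k_\tau-2)(4-k_\tau)=-q+20f_3-8f_2,\\
0&\leq\sum_S(t_S-2)(t_S-3)=q-12f_3+126 .
\end{align*}
Adding these and using Step 2, we obtain $s\leq126-8(f_2-f_3)\leq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Perform elementary collapses for as long as possible. The resulting complex $K$
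is $\ZZ_2$-acyclic and has no free face. Suppose $d=\dim K\geq1$. The $d$-faces
of $K$ and their subfaces form a $d$-core $P$, and $H_d(P)=H_d(K)=0$. Inequality
(\ref{lower}) with $n=7$ forces $d\leq3$. Lemmas \ref{l2} and \ref{l3} exclude
$d=2$ and $d=3$. Also $d\neq1$, since a graph of minimum degree at least $2$
contains a cycle. So $K$ has dimension $0$, and being acyclic it is a single
vertex.
\end{proof}

\section{Recognizing spheres}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume $d\geq1$. Let $B=M[U]$ be the given ball, and put
$W=V(M)\setminus U$ and $L=M[W]$. The set $W$ has at most seven elements, and it
is non-empty because $M$ is not a ball. As $B$ is contractible, Proposition
\ref{dual} gives
\[
H_i(L)\cong H^{d-i}(M,B)\cong\widetilde H^{d-i}(M).
\]
The last group is $\ZZ_2$ for $i=0$ and vanishes otherwise. So $L$ is
$\ZZ_2$-acyclic, and it is collapsible by Theorem \ref{t1}.

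Let $h$ be as in Proposition \ref{reg}. Applying that proposition to $B$ and
$h$, and then to $L$ and $1-h$, we see that $h^{-1}[0,\frac12]$ and
$h^{-1}[\frac12,1]$ are pl $d$-balls. They cover $|M|$ and meet exactly in their
common boundary $h^{-1}(\frac12)$. By Proposition \ref{glue}, $M$ is a
combinatorial $d$-sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t3}]
By Theorem \ref{t2}, every induced combinatorial $d$-ball in $M$ omits at least
eight vertices. A facet spans such a ball on $d+1$ vertices, so $M$ has at least
$d+9$ vertices. Suppose $\alpha$ and $\beta$ define a bistellar $i$-move with
$i<d$. The faces of $M[\alpha\cup\beta]$ are the subsets of $\alpha\cup\beta$
which do not contain $\beta$. So this subcomplex is the join of the simplex
$\alpha$ with the boundary of $\beta$, which is a combinatorial $d$-ball on
$d+2$ vertices. In this case $M$ has at least $d+10$ vertices.
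\end{proof}

{\footnotesize
\begin{thebibliography}{9}
\bibitem{bd}
B. Bagchi, B. Datta, Combinatorial triangulations of homology spheres,
\emph{Discrete Math.} \textbf{305} (2005) 1--17; arXiv:math/0506536.
\bibitem{dc}
D. de Caen, Extension of a theorem of Moon and Moser on complete subgraphs,
\emph{Ars Combin.} \textbf{16} (1983) 5--10.
\bibitem{ln}
D. Lofano, A. Newman, The worst way to collapse a simplex, arXiv:1905.07329.
\bibitem{m}
J. R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, Menlo
Park, CA, 1984.
\bibitem{p}
P. Pave\v{s}i\'c, Triangulations with few vertices of manifolds with non-free
fundamental group, arXiv:1801.05069.
\bibitem{rs}
C. P. Rourke, B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology},
Springer-Verlag, Berlin, 1982.
\end{thebibliography}
}

\end{document}
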